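\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}{Algorithm}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\first}{\mathrm{first}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\pmax}{p_{\max}}
\newcommand{\Add}{\textsf{Additive}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{A Simple EPTAS for Budgeted Matching and\\
Budgeted Matroid Intersection via Lossy Exchanges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Doron-Arad, Kulik and Shachnai (ICALP 2023) proved that budgeted matching and
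budgeted matroid intersection have \emph{efficient polynomial-time approximation
schemes (EPTAS)}. Their proof cuts an optimal solution at a gap in its profits,
replaces the part above the gap, and then reattaches the part below it.

We give a short proof that needs none of these three steps. Each profitable
element is exchanged directly inside the whole solution, and the exchange is
allowed to destroy two elements of negligible profit. The resulting schemes are
also faster. The dependence on $\eps$ drops from
$2^{O(\eps^{-2}\log(1/\eps))}$ to $2^{O(\eps^{-1}\log(1/\eps))}$ for matching,
and from doubly exponential to $2^{O(\eps^{-3})}$ for matroid intersection.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $\cM$ be a family of \emph{feasible} subsets of a finite set $E$. Suppose
that each $e\in E$ has a profit $p(e)\ge 0$ and a cost $c(e)\ge 0$, and that a
budget $\beta\ge 0$ is given. We consider the problem
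\begin{equation}
\label{eq:problem}
\max\{\,p(S) \;:\; S\in\cM,\ c(S)\le\beta\,\},
\end{equation}
where $p(S)$ and $c(S)$ are sums over $S$. In \emph{budgeted matching (BM)},
$\cM$ consists of the matchings of a graph $(V,E)$. In \emph{budgeted matroid
intersection (BI)}, $\cM=\cI_1\cap\cI_2$ for two matroids $(E,\cI_1)$ and
$(E,\cI_2)$, which are accessed through independence oracles. Both problems
contain knapsack and are therefore NP-hard.

Write $\OPT(I)$ for the optimum of an instance $I$ and $|I|$ for its encoding
length. A \emph{polynomial-time approximation scheme (PTAS)} finds a solution of
profit at least $(1-\eps)\cdot\OPT(I)$, in polynomial time for each fixed
$\eps>0$. It is an \emph{EPTAS} if its running time is $f(1/\eps)\cdot\poly(|I|)$
for a computable $f$, and an \emph{FPTAS} if $f$ can be taken to be a polynomial.

Doron-Arad, Kulik and Shachnai~\cite{DKS23b} obtained an EPTAS for each of the
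two problems. We give a simpler proof of their two theorems, with better running
times.

\begin{theorem}
\label{thm:BM}
\textnormal{BM} has a deterministic \textnormal{EPTAS} with running time
$2^{O(\eps^{-1}\log(1/\eps))}\cdot\poly(|I|)$.
\end{theorem}

\begin{theorem}
\label{thm:BI}
\textnormal{BI} has a deterministic \textnormal{EPTAS} with running time
$2^{O(\eps^{-3})}\cdot\poly(|I|)$.
\end{theorem}

\subsection{Related Work}

Berger, Bonifaci, Grandoni and Sch\"afer~\cite{BBGS11} showed that BM and BI can
be solved up to an additive error of twice the largest profit. Guessing the
$O(1/\eps)$ most profitable elements of an optimal solution then gives a PTAS.
Chekuri, Vondr\'ak and Zenklusen~\cite{CVZ11} extended the PTAS to several
budgets. In both works the guessing puts $1/\eps$ in the exponent of $|E|$.

Doron-Arad et al.\ removed this obstacle, first for one matroid~\cite{DKS23a} and
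then for BM and BI~\cite{DKS23b}. They confine the guesses to a
\emph{representative set} whose size depends only on $\eps$. With
$q(\eps)=\lceil\eps^{-1/\eps}\rceil$, the dependence on $\eps$ in~\cite{DKS23b}
is $2^{O(\eps^{-2}\log(1/\eps))}$ for BM and $q(\eps)^{O(q(\eps)/\eps)}$ for
BI.\footnote{Our comparisons refer to the arXiv text of~\cite{DKS23b} from
February 2023. We have not seen the later version that combines \cite{DKS23a}
and~\cite{DKS23b}.}

Huang and Ward~\cite{HW23} found a short branching construction of exchange sets
for solutions of bounded cardinality. It was applied in~\cite{DKS23c} to budgeted
problems in which the cardinality is a parameter. The shortest proof of an EPTAS
for BI that we can assemble from the literature inserts this construction into
the framework of~\cite{DKS23b}. That proof retains the gap argument described
below, and its running time bound is still doubly exponential. Within the same
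framework, Huang, Kakimura, Kobayashi and Terao~\cite{HKKT26} reach
$2^{O(\eps^{-2}\log(1/\eps))}$ for several special classes of matroids.

For a single matroid, Doron-Arad, Shachnai and Shmerler~\cite{DSS26} give a
different EPTAS, building on Hassin and Levin~\cite{HL04}. It encodes the profit
classes in a second matroid, so for BI it would need a third. An FPTAS is
impossible in the oracle model, even for a single matroid~\cite{DKS24}.

\subsection{Contribution and Techniques}

As in~\cite{DKS23a,DKS23b}, we exchange each profitable element of an optimal
solution for an element of a short list that has similar profit and no larger
cost. A short list can guarantee compatibility with only a bounded number of
other elements, whereas the solution may be arbitrarily large. The difficulty is
to deal with the remaining elements.

In~\cite{DKS23b}, a top part $L$ of the solution is detached and modified, and
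the rest is then reattached at a loss of up to $2|L|$ elements. For this loss to
be small, the lost elements must be far less profitable than \emph{every} element
of $L$. This calls for a gap in the profits, which is found by averaging over
$1/\eps$ scales and leaves up to $q(\eps)$ elements in $L$.

Our observation is that the loss can be charged to the \emph{number of exchanges}
and not to the size of $L$. Only $O(1/\eps)$ exchanges are needed, so each may
lose $O(\eps^2)\cdot\OPT(I)$. We make the new element compatible with the
$O(\eps^{-2})$ elements whose profit is above this scale. We then insert it and
drop whatever is in its way, which is at most two elements below the scale. The
argument takes one paragraph (Lemma~\ref{lem:main}). It replaces the gap, the
reattachment lemma, and the replacements, substitutions and strict representative
sets of~\cite{DKS23b}.

The other ingredients are known. Enumerating over a representative set is the
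approach of~\cite{DKS23a,DKS23b}, and profit classes of width
$\Theta(\eps^2)\cdot\OPT(I)$ are standard (see, e.g.,~\cite{DSS26}). Our list for
matroid intersection is the tree of Huang and Ward~\cite{HW23}. Our list for
matching uses the degree capping familiar from kernels for weighted matching
(see, e.g.,~\cite{CHKLX21}). We prove both in full. Like~\cite{DKS23b}, we
complete the solution with the additive algorithm of~\cite{BBGS11}. The appendix
gives a short proof of the form we need, so the paper depends only on textbook
results.

\medskip
\noindent\textbf{Organization of the paper:} Section~\ref{sec:prelim} fixes
notation. Section~\ref{sec:alg} presents the scheme and proves both theorems.
The lists are constructed in Section~\ref{sec:matching} for BM and in
Section~\ref{sec:matroid} for BI. Section~\ref{sec:discussion} closes with an
open question.

\section{Preliminaries}
\label{sec:prelim}

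We abbreviate $A\cup\{e\}$ to $A+e$ and $A\setminus\{e\}$ to $A-e$.

\subsection{Matching and Matroids}

Graphs are simple, and $V(T)$ is the set of endpoints of the edges in $T$. We use
the following basic facts on matroids~\cite{Sch03}. Let $T$ be independent.
\begin{itemize}
\item The set $\spn(T)$ consists of $T$ and all $e$ for which $T+e$ is dependent.
\item If $A\subseteq\spn(T)$, then $\spn(A)\subseteq\spn(T)$. If $A$ is also
independent, then $|A|\le|T|$.
\item If $T+e$ is dependent, it contains a unique circuit (minimal dependent
set), and deleting any element of this circuit makes it independent.
\end{itemize}
We write $\spn_i$ for the span in $(E,\cI_i)$.

\subsection{Instance Definition}

An \emph{instance} $I=(E,\cM,c,p,\beta)$ is an instance of BM or of BI. Its
numbers are rational, and by scaling we take them to be integers. A
\emph{solution} is a set $S\in\cM$ with $c(S)\le\beta$. Subsets of solutions are
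solutions. Let $\pmax$ be the largest profit of an element, or $0$ if
$E=\emptyset$. We order $E$ by non-decreasing cost, with ties broken once and for
all. The words \emph{first} and \emph{precede} refer to this order.

\section{The Algorithm}
\label{sec:alg}

The following guarantee is due to Berger et al.~\cite{BBGS11}, who obtain it with
$2$ in place of $4$. For completeness we prove it in Appendix~\ref{sec:app}.

\begin{lemma}
\label{lem:add}
There is a polynomial-time algorithm \textnormal{\Add} that, on any instance $I$,
returns a solution of profit at least $\OPT(I)-4\pmax$.
\end{lemma}

Fix an instance $I$ and $0<\eps<1$, and write $\OPT=\OPT(I)$. Delete every
element $e$ for which $\{e\}$ is not a solution, so that $\pmax\le\OPT$. We may
assume that $\pmax>0$. Set
\[
\alpha=p(\Add(I))+4\pmax,\qquad k=\lceil 35/\eps\rceil,\qquad \delta=\alpha/k^2 .
\]
By Lemma~\ref{lem:add}, $\OPT\le\alpha\le 5\cdot\OPT$. Call an element
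\emph{profitable} if its profit exceeds $k\delta$, and \emph{negligible} if its
profit is at most $\delta$. Since $\OPT\le k^2\delta$, a solution has fewer than
$k$ profitable elements and fewer than $k^2$ non-negligible elements. The
profitable elements are partitioned into the \emph{profit classes}
\[
K_r=\{e\in E \;:\; r\delta<p(e)\le(r+1)\delta\},\qquad r=k,\dots,k^2-1 .
\]

From each class we keep the elements that are the cheapest way to extend some
small feasible set.

\begin{definition}
For $K\subseteq E$ and $T\in\cM$, let $\first(K,T)$ be the first element
$b\in K\setminus T$ with $T+b\in\cM$, if there is one. For an integer $q\ge1$, a
\emph{$q$-candidate set} for $K$ is a subset of $K$ that contains $\first(K,T)$
for every $T\in\cM$ with $|T|\le q$ for which this element exists.
\end{definition}

The next two lemmas are proved in Sections~\ref{sec:matching}
and~\ref{sec:matroid}.

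\begin{lemma}
\label{lem:matching}
In a \textnormal{BM} instance, a $q$-candidate set for $K$ of size at most
$(2q+1)^2$ can be found in polynomial time.
\end{lemma}

\begin{lemma}
\label{lem:matroid}
In a \textnormal{BI} instance, a $q$-candidate set for $K$ of size less than
$2^{2q+1}$ can be found in time $2^{2q}\cdot\poly(|I|)$.
\end{lemma}

Let $R$ be the union of the $k^2$-candidate sets that these lemmas give for the
profit classes. To move a solution into $R$, we use the fact that a new element
displaces at most two old ones.

\begin{lemma}
\label{lem:insert}
Let $T\subseteq U\in\cM$, and let $b\notin U$ satisfy $T+b\in\cM$. Then
$(U\setminus D)+b\in\cM$ for some $D\subseteq U\setminus T$ with $|D|\le2$.
\end{lemma}

\begin{proof}
For BM, let $D$ consist of the edges of $U$ that meet $b$. For BI, consider each
of the two matroids in which $U+b$ is dependent. The unique circuit of $U+b$ is
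not contained in the independent set $T+b$, so it has an element in
$U\setminus T$. Put one such element in $D$.
\end{proof}

We come to the main step.

\begin{lemma}
\label{lem:main}
Some solution of profit at least $\OPT-3k\delta$ has all its profitable elements
in $R$.
\end{lemma}

\begin{proof}
Let $S$ be a solution with a profitable element $a\notin R$, say $a\in K_r$. Let
$T$ be the set of non-negligible elements of $S-a$, so $|T|<k^2$. Since
$T+a\in\cM$, the element $b=\first(K_r,T)$ exists, and
\[
b\in R,\qquad c(b)\le c(a),\qquad p(b)\ge p(a)-\delta .
\]
As $b$ is non-negligible and $b\notin T$, we have $b\notin S-a$.
Lemma~\ref{lem:insert} with $U=S-a$ gives a set $D$ of at most two negligible
elements such that $S'=((S-a)\setminus D)+b$ is feasible. Now $c(S')\le c(S)$ and
$p(S')\ge p(S)-3\delta$, and $S'$ has one profitable element fewer outside $R$
than $S$ has. Starting from an optimal solution, fewer than $k$ such exchanges
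give the required solution.
\end{proof}

For a solution $F\subseteq R$, define the \emph{residual instance} $I_F$ as
follows. Its elements are the non-profitable $e$ with $F+e\in\cM$, with their
original costs and profits. A set $A$ of these elements is feasible if
$F\cup A\in\cM$, and the budget is $\beta-c(F)$. This is an instance of the same
problem, on a subgraph for BM and on restrictions of the two matroids contracted
by $F$ for BI.

\begin{algo}[$\textsf{EPTAS}(I,\eps)$]\label{alg:eptas}\leavevmode
\begin{enumerate}
\item Compute $\alpha$, the profit classes, and the set $R$.
\item For each solution $F\subseteq R$ with $|F|<k$, form $F\cup\Add(I_F)$.
\item Return the set of largest profit among those formed.
\end{enumerate}
\end{algo}

\begin{proof}[Proofs of Theorem~\ref{thm:BM} and Theorem~\ref{thm:BI}]
Every set formed by Algorithm~\ref{alg:eptas} is a solution of $I$. Take $S$ from
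Lemma~\ref{lem:main}, and let $F$ be the set of its profitable elements. Then $F$
is tried in Step~2, and $S\setminus F$ is a solution of $I_F$. All profits in
$I_F$ are at most $k\delta$. By Lemma~\ref{lem:add}, the output has profit at
least
\[
p(F)+p(S\setminus F)-4k\delta\;\ge\;\OPT-7k\delta\;=\;\OPT-\frac{7\alpha}{k}
\;\ge\;(1-\eps)\cdot\OPT .
\]
Step~2 examines at most $(|R|+1)^k$ sets, each in polynomial time. For BM,
Lemma~\ref{lem:matching} gives $|R|=O(k^6)$, so the total time is
$k^{O(k)}\cdot\poly(|I|)$. For BI, Lemma~\ref{lem:matroid} gives
$|R|\le 2^{O(k^2)}$, so the total time is $2^{O(k^3)}\cdot\poly(|I|)$. Both
bounds cover Step~1, and $k=O(1/\eps)$.
\end{proof}

\section{Candidate Set for Matching Constraints}
\label{sec:matching}

Call an edge of $K$ \emph{early} if, at each of its two endpoints, it is among
the first $2q+1$ edges of $K$ incident with that vertex. The algorithm returns
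the first $(2q+1)^2$ early edges, or all early edges if there are fewer.

\begin{proof}[Proof of Lemma~\ref{lem:matching}]
Let $b=\first(K,T)$ with $|T|\le q$. Then $b$ avoids $V(T)$, while every edge of
$K$ that precedes $b$ meets $V(T)$. An endpoint of $b$ has at most
$|V(T)|\le 2q$ edges to $V(T)$, so $b$ is early. Each vertex of $V(T)$ lies on at
most $2q+1$ early edges, so at most $2q(2q+1)$ early edges precede $b$. Hence $b$
is returned.
\end{proof}

\section{Candidate Set for Matroid Intersection Constraints}
\label{sec:matroid}

Following Huang and Ward~\cite{HW23}, we grow a binary tree whose nodes are pairs
$(A_1,A_2)\in\cI_1\times\cI_2$. The root is $(\emptyset,\emptyset)$. The
\emph{label} of a node is the first element $e$ of $K$ outside
$\spn_1(A_1)\cup\spn_2(A_2)$, if there is one. If the node has a label $e$ and
$|A_1|+|A_2|<2q$, its children are $(A_1+e,A_2)$ and $(A_1,A_2+e)$. Otherwise it
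is a leaf. The algorithm returns the set of all labels.

\begin{proof}[Proof of Lemma~\ref{lem:matroid}]
The tree has depth at most $2q$ and thus fewer than $2^{2q+1}$ nodes. Each label
is found in polynomial time.

Let $b=\first(K,T)$ with $|T|\le q$. Thus $b$ is the first element of $K$ outside
$\spn_1(T)\cup\spn_2(T)$. Choose a deepest node with $A_1\subseteq\spn_1(T)$ and
$A_2\subseteq\spn_2(T)$; the root satisfies both inclusions. Since
$\spn_i(A_i)\subseteq\spn_i(T)$ for $i=1,2$, this node has a label $e$, which
equals $b$ or precedes it.

Suppose that $e$ precedes $b$. Then $e\in\spn_i(T)$ for some $i$, say $i=1$. The
sets $A_1+e\in\cI_1$ and $A_2\in\cI_2$ lie in the respective spans of $T$, so
each has at most $q$ elements. Hence $|A_1|+|A_2|<2q$, and the child
$(A_1+e,A_2)$ exists. It satisfies both inclusions, contrary to the choice of the
node. Therefore $b=e$ is a label.
\end{proof}

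\section{Discussion}
\label{sec:discussion}

We have shown that the theorems of~\cite{DKS23b} follow from a single exchange
step, once that step may discard negligible elements. Candidate sets are then
needed only for $q=O(\eps^{-2})$, in place of $q=\lceil\eps^{-1/\eps}\rceil$.

The difference between our two running times comes entirely from the sizes of
the candidate sets. An efficient construction of size polynomial in $q$ for two
general matroids would give BI the running time of Theorem~\ref{thm:BM}. This is
close to the question of polynomial kernels for weighted matroid intersection
studied in~\cite{HKKT26}. We leave open whether that running time can be achieved
for BI, by this route or another.

\begin{thebibliography}{99}

\bibitem{BBGS11}
A.~Berger, V.~Bonifaci, F.~Grandoni, and G.~Sch\"afer.
Budgeted matching and budgeted matroid intersection via the gasoline puzzle.
\emph{Mathematical Programming}, 128:355--372, 2011.

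\bibitem{CVZ11}
C.~Chekuri, J.~Vondr\'ak, and R.~Zenklusen.
Multi-budgeted matchings and matroid intersection via dependent rounding.
In \emph{SODA}, pages 1080--1097, 2011.

\bibitem{CHKLX21}
J.~Chen, Q.~Huang, I.~Kanj, Q.~Li, and G.~Xia.
Streaming algorithms for graph $k$-matching with optimal or near-optimal update
time. In \emph{ISAAC}, 2021.

\bibitem{DKS23a}
I.~Doron-Arad, A.~Kulik, and H.~Shachnai.
An EPTAS for budgeted matroid independent set.
In \emph{SOSA}, pages 69--83, 2023.

\bibitem{DKS23b}
I.~Doron-Arad, A.~Kulik, and H.~Shachnai.
An EPTAS for budgeted matching and budgeted matroid intersection via
representative sets. In \emph{ICALP}, 2023. arXiv:2302.05681.

\bibitem{DKS23c}
I.~Doron-Arad, A.~Kulik, and H.~Shachnai.
Budgeted matroid maximization: a parameterized viewpoint.
In \emph{IPEC}, 2023. arXiv:2307.04173.

\bibitem{DKS24}
I.~Doron-Arad, A.~Kulik, and H.~Shachnai.
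Lower bounds for matroid optimization problems with a linear constraint.
In \emph{ICALP}, 2024. arXiv:2307.07773.

\bibitem{DSS26}
I.~Doron-Arad, H.~Shachnai, and G.~Shmerler.
Tight approximation results for matroid optimization with a linear constraint.
arXiv:2609.28708, 2026.

\bibitem{Frank81}
A.~Frank. A weighted matroid intersection algorithm.
\emph{Journal of Algorithms}, 2:328--336, 1981.

\bibitem{HL04}
R.~Hassin and A.~Levin.
An efficient polynomial time approximation scheme for the constrained minimum
spanning tree problem using matroid intersection.
\emph{SIAM Journal on Computing}, 33:261--268, 2004.

\bibitem{HKKT26}
C.-C.~Huang, N.~Kakimura, Y.~Kobayashi, and T.~Terao.
Polynomial kernels with reachability for weighted $d$-matroid intersection.
arXiv:2603.17345, 2026.

\bibitem{HW23}
C.-C.~Huang and J.~Ward.
FPT-algorithms for the $\ell$-matchoid problem with a coverage objective.
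\emph{SIAM Journal on Discrete Mathematics}, 37, 2023. arXiv:2011.06268.

\bibitem{Sch03}
A.~Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}.
Springer, 2003.

\end{thebibliography}

\appendix

\section{Omitted Proof from Section~\ref{sec:alg}}
\label{sec:app}

A reader content to quote~\cite{BBGS11} can skip this appendix. As in that paper,
we combine two optima of the Lagrangian relaxation. In place of polytope
adjacency and the gasoline lemma, we use a walk that handles both problems at
once. We rely on two classical results (see~\cite[Chapters 26 and 41]{Sch03}).

\begin{itemize}
\item (Edmonds.) For rational weights, a maximum-weight matching and a
maximum-weight common independent set of two matroids can be found in polynomial
time.
\item (Weight splitting, Frank~\cite{Frank81}.) Given two matroids and rational
weights $w$, one can find in polynomial time $w_1,w_2$ with $w=w_1+w_2$ and
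\begin{equation}
\label{eq:split}
\max_{S\in\cI_1\cap\cI_2}w(S)=\max_{S\in\cI_1}w_1(S)+\max_{S\in\cI_2}w_2(S).
\end{equation}
\end{itemize}

We also use the following standard exchange property.

\begin{claim}
\label{claim:exchange}
Let $A$ and $B$ be maximum-weight independent sets of a weighted matroid, and let
$e\in A\sd B$. There is $f\in A\sd B$, possibly $f=e$, such that $A\sd\{e,f\}$
and $B\sd\{e,f\}$ are maximum-weight independent sets.
\end{claim}

\begin{proof}
By symmetry, let $e\in A\setminus B$. If $B+e$ is independent, take $f=e$.
Otherwise let $C$ be the circuit of $B+e$. As $e$ lies in $\spn(C-e)$ but not in
$\spn(A-e)$, some $f\in C-e$ lies outside $\spn(A-e)$, and then
$f\in B\setminus A$. In both cases the two new sets are independent and have the
same total weight as $A$ and $B$. Hence both have maximum weight.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:add}]
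\emph{Two Lagrangian optima.}
For real $\lambda$, let $\varphi(\lambda)=\max_{S\in\cM}\,(p(S)-\lambda c(S))$,
and call a maximizer \emph{$\lambda$-optimal}. Compute a $0$-optimal set, and
return it if its cost is at most $\beta$. Otherwise bisect the interval
$[0,p(E)+1]$, keeping an optimal set $Y$ with $c(Y)>\beta$ for the left end and
an optimal set $X$ with $c(X)\le\beta$ for the right end. This can be started
because every $(p(E)+1)$-optimal set has cost $0$. Stop when the interval is
shorter than $c(E)^{-2}$.

The breakpoints of the piecewise linear function $\varphi$ are fractions with
denominator at most $c(E)$, so the final interval contains at most one. Since
$c(X)\ne c(Y)$, it contains exactly one, namely
$\lambda=(p(Y)-p(X))/(c(Y)-c(X))\ge0$, and both $X$ and $Y$ are
$\lambda$-optimal. Put $w=p-\lambda c$. Every solution $S$ satisfies
$p(S)\le w(S)+\lambda\beta$, so
\begin{equation}
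\label{eq:dual}
\OPT(I)\le\varphi(\lambda)+\lambda\beta .
\end{equation}

\emph{Splitting the weights.}
Restrict the ground set to $X\cup Y$. The feasible sets are now the common
independent sets of two matroids. This holds also for BM, because a union of two
matchings is bipartite. Find $w_1,w_2$ as in~\eqref{eq:split}, and call a member
of $\cI_i$ \emph{$i$-good} if it has maximum $w_i$-weight. By~\eqref{eq:split},
$X$ and $Y$ are $i$-good for both $i$. Deleting an element from either cannot
increase its $w_i$-weight, so $w_1,w_2\ge0$ on $X\cup Y$. It follows that
$w_i(e)\le w(e)\le\pmax$ for all $e\in X\cup Y$.

\emph{Walking from $X$ to $Y$.}
We maintain a $1$-good set $Z_1$ and a $2$-good set $Z_2$, both initially $X$,
and repeat the following until both equal $Y$. Choose $e\in Z_1\sd Z_2$ if
$Z_1\ne Z_2$, and $e\in Z_1\sd Y$ otherwise. Choose $i$ with $e\in Z_i\sd Y$. By
Claim~\ref{claim:exchange}, some $f\in Z_i\sd Y$ makes $Z_i\sd\{e,f\}$ an
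$i$-good set. Find $f$ by trying all elements, and replace $Z_i$ by this set.

Each step decreases $|Z_1\sd Y|+|Z_2\sd Y|$, so there are at most $2|E|$ steps.
Moreover, $|Z_1\sd Z_2|\le2$ throughout: an empty difference becomes $\{e,f\}$,
and a nonempty one loses $e$ and gains at most $f$. Hence the feasible set
$Z=Z_1\cap Z_2$ always satisfies
\begin{equation}
\label{eq:walk}
w(Z)\ge w_1(Z_1)+w_2(Z_2)-2\pmax=\varphi(\lambda)-2\pmax .
\end{equation}
The set $Z$ starts at $X$ and ends at $Y$, so it has two consecutive values
$Z',Z''$ with $c(Z')\le\beta<c(Z'')$. We return the solution $Z'$. As
$|Z''\setminus Z'|\le2$, inequalities~\eqref{eq:walk} and~\eqref{eq:dual} give
\[
p(Z')\ge p(Z'')-2\pmax\ge w(Z'')+\lambda\beta-2\pmax\ge\OPT(I)-4\pmax .\qedhere
\]
\end{proof}

\end{document}
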